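\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}

\title[A short proof of a Borsuk--Ulam-type theorem]{A short proof of the
Borsuk--Ulam-type theorem for actions of finite local-triviality dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gardella, Hajac, Tobolski and Wu that
the noncommutative Borsuk--Ulam-type conjecture holds whenever a non-trivial
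classical subgroup acts with finite weak local-triviality dimension. We include
a new proof of the underlying theorem on locally trivial principal bundles. For
infinite totally disconnected groups, we label the germ of each local
trivialization by a variable on which it depends and apply Brouwer's fixed-point
theorem. For all other groups, one averaging reduces the problem to a group of
prime order.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}\noindent
The Borsuk--Ulam theorem forbids odd maps $S^{n+1}\to S^n$. Since $S^{n+1}$ is
the join of $S^n$ with the two-element group, the statement makes sense wherever
one has actions and joins, and in particular in noncommutative topology. Baum,
D\k{a}browski and Hajac \cite{BDH} conjectured that, for a free action $\delta$
of a non-trivial compact quantum group $\GG$ on a unital C*-algebra $A$, no
$*$-homomorphism from $A$ to the join $A\circledast^\delta C(\GG)$ is
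equivariant. Chirvasitu and A.~D\k{a}browski \cite{CD} recently showed that
freeness is not enough, already for the $p$-adic integers and commutative $A$.

In this paper, we reprove the main positive result of Gardella, Hajac, Tobolski
and Wu \cite[Section~6]{GHTW}: the conclusion holds if $\GG$ has a non-trivial
classical subgroup $H$ acting on $A$ with finite weak local-triviality
dimension. As in their statement, $H$ is an arbitrary compact Hausdorff group,
and no separability is assumed.

The proof in \cite{GHTW} passes to the abelianization of $A$ and then quotes the
Borsuk--Ulam-type theorem for locally trivial principal bundles, which is where
the difficulty lies. That theorem is due to Chirvasitu, L.~D\k{a}browski and
Tobolski \cite{CDT}, who extended an unpublished argument of Bestvina and
Edwards. Theirs is the only earlier proof we know of that covers all compact
groups. It quotes the case of groups with torsion, and treats a torsion-free $H$
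in two stages. First, it finds subgroups $\mathbb{Z}^k\subseteq H$ that inject
into $\pi_0(H)$. This takes an embedding of the $p$-adic integers, the structure
theorem for compact connected groups, Pontryagin duality, and the isomorphisms
$\pi_0(\widehat{\mathbb{Q}})\cong\mathrm{Ext}(\mathbb{Q},\mathbb{Z})
\cong\mathbb{R}$. Second, it builds flat $H$-bundles over tori, shows that they
are non-trivial over all essential loops, maps them to Milnor's bundles, and
appeals to the Lusternik--Schnirelmann category of a torus.

Our proof needs neither stage. The task is to rule out equivariant maps from
high multi-joins of $H$ to a locally trivial bundle, and we divide the groups
differently.
\begin{enumerate}
\item Let $H$ be infinite and totally disconnected. We look only at a
neighborhood of \emph{one simplex} of the multi-join. There, each local
trivialization gives a germ of a function of the group variables, and this germ
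is locally constant along the simplex. By equivariance, it depends on at least
one variable. The first such variable is a Sperner label, so Brouwer's theorem
finishes the proof (Proposition~\ref{germs}). No subgroup of $H$ is involved.
\item Let $H$ be finite or not totally disconnected. Averaging over a small
normal subgroup moves the problem to a Lie quotient, where a suitable element of
prime order exists even if $H$ is torsion-free (Proposition~\ref{average}).
\end{enumerate}

To our knowledge, the germ argument in (1) is new. Its last step is the familiar
derivation of Sperner's lemma \cite{Sp} from Brouwer's theorem, and selecting an
essential variable of a function is a common device in combinatorics. The other
steps adapt known ideas. The passage to a Lie quotient in (2) has an abelian
precedent in \cite[Lemma~3.3]{CP}, which is applied to $\widehat{\mathbb{Q}}$ in
\cite{CD}. The prime-order case is classical, and we follow Dold \cite{Do}. The
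iteration of joins and the reduction from C*-algebras to spaces come from
\cite{Pa,DHN,CDT,GHTW}. We prove all these steps, so nothing is quoted from the
papers above. The main theorem is Theorem~\ref{main}.

\medskip\noindent
{\bf Convention:} The letter $H$ denotes a compact Hausdorff group with neutral
element $e$. Groups act on spaces continuously from the right, and an
\emph{$H$-map} is a continuous equivariant map. Unital C*-algebras are non-zero,
$*$-homomorphisms between them preserve units, and $\otimes$ is the minimal
tensor product.

\section{Preliminaries on joins and actions}

\subsection{Standard tools}
Besides Haar measure and Gelfand duality, we use the following textbook facts
(see \cite[Sections~2.1 and~2.C]{Ha} and \cite{HM}).
\begin{itemize}
\item \emph{Brouwer's theorem.} A continuous self-map of a simplex has a fixed
point.
\item \emph{Simplicial approximation and the Hopf trace formula.} A continuous
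self-map $f$ of a finite simplicial complex has a simplicial approximation $f'$
on some iterated barycentric subdivision. The Lefschetz number of $f$ is the
alternating sum of the traces of the chain map ``subdivide, then apply $f'$\,''.
\item \emph{The Peter--Weyl theorem.} Finite-dimensional continuous unitary
representations separate the points of $H$. Hence every neighborhood of $e$
contains the kernel of one of them.
\item A closed subgroup of $U(k)$ is a Lie group. Its identity component is
generated by one-parameter subgroups, and the closure of each of these is a
torus.
\end{itemize}

\subsection{Multi-joins}
Let $\Sigma_m:=\{t\in[0,1]^{m+1}\mid t_0+\dots+t_m=1\}$ be the standard simplex,
with vertices $v_0,\dots,v_m$. The multi-join $E_mH=H\ast\dots\ast H$ of $m+1$
copies of $H$ is the quotient of $\Sigma_m\times H^{m+1}$ that forgets $g_i$
when $t_i=0$, with the diagonal action. Thus an $H$-map $E_mH\to X$ is the same
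as a continuous map $u:\Sigma_m\times H^{m+1}\to X$ such that
\begin{gather}
u(t,gh)=u(t,g)h,\quad\text{where } gh:=(g_0h,\dots,g_mh),\label{J1}\\
u(t,g)\text{ does not depend on $g_i$ when }t_i=0.\label{J2}
\end{gather}
The inclusion $E_mH\subseteq E_{m+1}H$ is null-homotopic, since it factors
through the cone $E_mH\ast\{e\}$. Homotopies are never required to be
equivariant.

\begin{lemma}[cf.\ \cite{Pa,CDT}]\label{iterate}
Let $X$ be a non-empty $H$-space admitting a null-homotopic $H$-map $X\to X$.
Then there is an $H$-map $E_mH\to X$ for every $m$.
\end{lemma}
\begin{proof}
Let $f_r:X\to X$, $r\in[0,1]$, be a homotopy with $f_0$ equivariant and
$f_1\equiv x_0$. For $m=0$, take $g_0\mapsto x_0g_0$. Given an $H$-map
$u:E_mH\to X$, put
\[
u'\big(((1-r)t,r),(g,k)\big):=f_r\big(u(t,g)k^{-1}\big)k
\]
for $t\in\Sigma_m$, $r\in[0,1]$, $g\in H^{m+1}$ and $k\in H$. At $r=1$ the
right-hand side is $x_0k$, which depends on neither $t$ nor $g$. So $u'$ is well
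defined on $\Sigma_{m+1}\times H^{m+2}$. It is continuous because a continuous
surjection of compact Hausdorff spaces is a quotient map. At $r=0$ the
right-hand side is $f_0(u(t,g))$, which does not depend on $k$. Now \eqref{J1}
and \eqref{J2} for $u'$ follow from the same properties of $u$.
\end{proof}

\section{Locally trivial principal bundles}

This section contains the topological part of the proof. We use local triviality
in the following form.

\begin{df}\label{system}
A \emph{trivializing system} $(\lambda_j,s_j)_{j=0}^n$ on an $H$-space $X$
consists of invariant continuous functions $\lambda_j:X\to[0,1]$ with
$\sum_j\lambda_j=1$ and of $H$-maps
\[
s_j:U_j\longrightarrow H,\qquad U_j:=\{x\in X\mid\lambda_j(x)>0\}.
\]
\end{df}

\subsection{Infinite totally disconnected groups}

\begin{prop}\label{germs}
Let $H$ be infinite and totally disconnected, and let $X$ be an $H$-space with a
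trivializing system $(\lambda_j,s_j)_{j=0}^n$. Then there is no $H$-map
$E_mH\to X$ with $m>n$.
\end{prop}
\begin{proof}
Let $u:E_mH\to X$ be an $H$-map. Write $\ee:=(e,\dots,e)\in H^{m+1}$ and
\[
\mu_j(t):=\lambda_j(u(t,\ee)),\qquad W_j:=\{t\in\Sigma_m\mid\mu_j(t)>0\}.
\]
For $t\in W_j$, the $H$-valued function $g\mapsto s_j(u(t,g))$ is defined near
$\ee$. Let $\gamma_j(t)$ be its germ at $\ee$.

\emph{The germ $\gamma_j(t)$ is locally constant in $t\in W_j$.} Indeed, choose
a convex neighborhood $W$ of $t$ in $\Sigma_m$ and a neighborhood $V$ of $\ee$
with $u(W\times V)\subseteq U_j$. For each $g\in V$, the continuous map
$s_j(u(\,\cdot\,,g)):W\to H$ is constant, because $W$ is connected and $H$ is
totally disconnected.

\emph{The germ $\gamma_j(t)$ depends on some variable.} By \eqref{J1},
\[
s_j\big(u(t,(h,\dots,h))\big)=s_j(u(t,\ee))\,h,\qquad h\in H.
\]
An infinite compact group has elements $h\ne e$ in every neighborhood of $e$, so
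$\gamma_j(t)$ is not the germ of a constant. Let $P_i:H^{m+1}\to H^{m+1}$
replace the $i$th coordinate by $e$. These maps are continuous and fix $\ee$, so
they act on germs at $\ee$ by precomposition. As $P_0\circ\dots\circ P_m$ is
constant, they cannot all fix $\gamma_j(t)$. Hence we can define
\[
\ell_j(t):=\min\{i\mid\gamma_j(t)\circ P_i\neq\gamma_j(t)\},\qquad t\in W_j.
\]
The label $\ell_j$ is locally constant on $W_j$, and \eqref{J2} gives
\begin{equation}\label{sperner}
t_{\ell_j(t)}>0.
\end{equation}

Reading the indices of vertices and coordinates modulo $m+1$, define
\[
\Phi:\Sigma_m\longrightarrow\Sigma_m,\qquad
\Phi(t):=\sum_{j=0}^n\mu_j(t)\,v_{\ell_j(t)+1},
\]
where the $j$th term is zero outside $W_j$. Each term is continuous, since
$\ell_j$ is locally constant on the open set $W_j$ and $\mu_j$ vanishes outside
it. By Brouwer's theorem, $t=\Phi(t)$ for some $t$. If $t_i>0$, then
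$i=\ell_j(t)+1$ for some $j$, whence $t_{i-1}>0$ by \eqref{sperner}. Therefore
all $m+1$ coordinates of $t$ are positive. But $\Phi(t)$ has at most $n+1$
non-zero coordinates, so $m\le n$.
\end{proof}

\subsection{The remaining groups}
We first recall the Borsuk--Ulam theorem for a group of prime order, with its
standard proof.

\begin{lemma}[cf.\ \cite{Do}]\label{prime}
Let $p$ be a prime, and let the group $C_p$ of $p$th roots of unity act on the
unit sphere $S\subseteq\CC^d$, $d\geq1$, by multiplication. Then there is no
$C_p$-map $E_{2d}C_p\to S$.
\end{lemma}
\begin{proof}
Triangulate the circle with the $2p$th roots of unity as vertices. These form
two orbits, and every edge joins one orbit to the other. So the circle is an
invariant subcomplex of $C_p\ast C_p$, and $S$, the join of $d$ circles, is an
invariant subcomplex of $E_{2d-1}C_p$. A $C_p$-map $E_{2d}C_p\to S$ would thus
restrict to a null-homotopic $C_p$-map $f:S\to S$. Such a map has Lefschetz
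number $1$.

On the other hand, $f$ has an equivariant simplicial approximation: choose its
value at one vertex of each orbit of the subdivision and extend equivariantly.
The resulting chain map commutes with $C_p$, so its diagonal entries are
constant on orbits of simplices. Every orbit has $p$ elements. By the Hopf trace
formula, $p$ divides the Lefschetz number, a contradiction.
\end{proof}

\begin{prop}\label{average}
Let $H$ be non-trivial, and either finite or not totally disconnected. Let $X$
be an $H$-space with a trivializing system $(\lambda_j,s_j)_{j=0}^n$. Then, for
some $m$, there is no $H$-map $E_mH\to X$.
\end{prop}
\begin{proof}
Choose a continuous representation $\pi:H\to U(k)$ that is faithful if $H$ is
finite, and non-trivial on the identity component otherwise. Put $d:=k(n+1)$ and
$m:=2d$. For $x\in X$, define a linear isometry
\[
w(x):\CC^k\longrightarrow\CC^d,\qquad
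w(x)\xi:=\Big(\sqrt{\lambda_j(x)}\;\pi(s_j(x))\xi\Big)_{j=0}^n,
\]
where the $j$th entry is zero outside $U_j$. Then $w$ is continuous and
$w(xh)=w(x)\pi(h)$.

Suppose that $u:E_mH\to X$ is an $H$-map, and let $F:=w\circ u$. By compactness
of $\Sigma_m\times H^{m+1}$, there is a neighborhood $O$ of $e$ such that
$\|F(t,yg)-F(t,g)\|\le 1/2$ for all $t$, $g$ and all $y\in O^{m+1}$. Choose a
finite-dimensional unitary representation $\sigma$ with $\ker\sigma\subseteq O$,
and let $N:=\ker(\pi\oplus\sigma)$. Then $L:=H/N$ is a compact Lie group, and
$\pi$ is a representation of $L$. Using the normalized Haar measure, put
\[
\overline F(t,g):=\int_{N^{m+1}}F(t,yg)\,dy.
\]
This operator is injective, being within $1/2$ of an isometry. It depends only
on $t$ and the cosets $Ng_i$. So $\overline F$ is a continuous map on
$\Sigma_m\times L^{m+1}$, and it satisfies \eqref{J2} and
$\overline F(t,gh)=\overline F(t,g)\pi(h)$.

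Next, there is an element $c\in L$ of prime order $p$ with $\pi(c)\ne1$. If $H$
is finite, then $L=H$ and any element of prime order will do. Otherwise, $\pi$
is non-trivial on the identity component of $L$, hence on some torus in $L$,
hence on one of its circle factors. The kernel of $\pi$ on this circle is
finite, so it misses the elements of large prime order.

Take an eigenvector $\xi$ of $\pi(c)$ with eigenvalue $\zeta\neq1$. Then $\zeta$
is a primitive $p$th root of unity, and $c\mapsto\zeta$ identifies
$\langle c\rangle$ with $C_p$. The formula
\[
(t,g)\longmapsto\frac{\overline F(t,g)\xi}{\|\overline F(t,g)\xi\|},
\qquad t\in\Sigma_{2d},\quad g\in\langle c\rangle^{2d+1},
\]
defines a $C_p$-map $E_{2d}C_p\to S$, contradicting Lemma~\ref{prime}.
\end{proof}

The two propositions cover every non-trivial $H$. Together with
Lemma~\ref{iterate}, they give the theorem of \cite{CDT} in the following form.

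\begin{cor}\label{classical}
Let $H$ be non-trivial, and let $X$ be a non-empty $H$-space with a trivializing
system. Then no $H$-map $X\to X$ is null-homotopic.\qed
\end{cor}

\begin{rem}
The coordinates $(t_j,g_j)$ form a trivializing system on $E_nH$. Hence
Corollary~\ref{classical} also gives the sharp statement
\cite[Theorem~1.1]{CDT} that, for non-trivial $H$, there is no $H$-map
$E_{n+1}H\to E_nH$.\hfill$\diamond$
\end{rem}

\section{The noncommutative Borsuk--Ulam-type theorem}

We now recall the noncommutative notions in the statement, and deduce the
theorem by applying Corollary~\ref{classical} to a space of characters.

Let $\GG$ be a compact quantum group with C*-algebra $C(\GG)$ and coproduct
$\Delta$. A \emph{coaction} on a unital C*-algebra $A$ is an injective
$*$-homomorphism $\delta:A\to A\otimes C(\GG)$ such that
$(\delta\otimes\id)\delta=(\id\otimes\Delta)\delta$ and
$(1\otimes C(\GG))\delta(A)$ spans a dense subspace of $A\otimes C(\GG)$.

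\begin{df}[see \cite{BDH}]
The \emph{equivariant noncommutative join} is the C*-algebra
\[
A\overset{\delta}{\circledast}C(\GG):=\{f\in C([0,1],A\otimes C(\GG))\mid
f(0)\in\delta(A),\ f(1)\in\CC\otimes C(\GG)\},
\]
with the coaction that applies $\id\otimes\Delta$ at every point of $[0,1]$.
\end{df}

A \emph{classical subgroup} of $\GG$ is a compact Hausdorff group $H$ with a
surjective $*$-homomorphism $q:C(\GG)\to C(H)$ intertwining the coproducts. The
characters $\varepsilon_h:=\mathrm{ev}_h\circ q$ satisfy
$(\varepsilon_h\otimes\varepsilon_k)\Delta=\varepsilon_{hk}$. The
\emph{induced action} is given by
\[
\alpha_h:=(\id\otimes\varepsilon_h)\delta:A\longrightarrow A,\qquad h\in H.
\]
Each map $h\mapsto\alpha_h(a)$ is norm continuous, being the element
$(\id\otimes q)\delta(a)$ of $C(H,A)$. Coassociativity gives
$\alpha_h\alpha_k=\alpha_{hk}$. The idempotent $\alpha_e$ has dense range by the
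density condition on $\delta$, so $\alpha_e=\id$.

\begin{df}[\cite{GHTW}]\label{wlt}
Let $\mathrm{t}\in C_0((0,1])$ be the identity function, and let $H$ act on
$C_0((0,1])\otimes C(H)=C_0((0,1]\times H)$ by $(h\cdot b)(r,k):=b(r,kh)$. The
\emph{weak local-triviality dimension} $\dim_{\rm WLT}(\alpha)$ is the least $n$
for which there are equivariant $*$-homomorphisms
\[
\rho_0,\dots,\rho_n:C_0((0,1])\otimes C(H)\longrightarrow A
\]
with $\sum_j\rho_j(\mathrm{t}\otimes1)$ invertible. It is infinite if there is
no such $n$.
\end{df}

\begin{thm}[\cite{GHTW}]\label{main}
Let $\delta:A\to A\otimes C(\GG)$ be a coaction of a compact quantum group on a
unital C*-algebra. Assume that $\dim_{\rm WLT}(\alpha)<\infty$ for the induced
action $\alpha$ of some non-trivial classical subgroup $H$ of $\GG$. Then no
$*$-homomorphism $A\to A\circledast^\delta C(\GG)$ is $\GG$-equivariant.
\end{thm}
\begin{proof}
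Let $X$ be the space of characters of $A$ with the weak* topology. It is an
$H$-space under $xh:=x\circ\alpha_h$. The action is jointly continuous because
characters are contractive and $h\mapsto\alpha_h(a)$ is norm continuous.

First, we construct a trivializing system on $X$. Take $\rho_0,\dots,\rho_n$ as
in Definition~\ref{wlt}. The elements $a_j:=\rho_j(\mathrm{t}\otimes1)$ are
positive and invariant, and their sum is invertible. Hence
\[
\lambda_j(x):=\frac{x(a_j)}{x(a_0+\dots+a_n)}
\]
defines invariant continuous non-negative functions with sum $1$. If
$\lambda_j(x)>0$, then $x\circ\rho_j$ is a character of $C_0((0,1]\times H)$. By
Gelfand duality, it is the evaluation at a point that depends continuously on
$x$. Let $s_j(x)\in H$ be the second coordinate of this point. The equivariance
of $\rho_j$ gives $s_j(xh)=s_j(x)h$, as required.

Now suppose that $\varphi:A\to A\circledast^\delta C(\GG)$ is an equivariant
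$*$-homomorphism. Its evaluations $\varphi_r:A\to A\otimes C(\GG)$, $r\in[0,1]$,
satisfy $(\varphi_r\otimes\id)\delta=(\id\otimes\Delta)\varphi_r$. Put
$\psi_r:=(\id\otimes\varepsilon_e)\varphi_r$. This is a point-norm continuous
path of unital $*$-endomorphisms of $A$. Applying
$\id\otimes\varepsilon_e\otimes\varepsilon_h$ to the equivariance identity, we
get
\[
\psi_r\circ\alpha_h=(\id\otimes\varepsilon_h)\varphi_r.
\]
Given $a\in A$, write $\varphi_0(a)=\delta(b)$. Then
$\psi_0(\alpha_h(a))=\alpha_h(b)$ for all $h$, and $h=e$ gives $b=\psi_0(a)$.
Thus $\psi_0$ commutes with every $\alpha_h$. At the other endpoint,
$\varphi_1(A)\subseteq\CC\otimes C(\GG)$, so $\psi_1(a)=x_0(a)1$ for a character
$x_0$ of $A$. In particular, $X$ is non-empty.

Consequently, $(r,x)\mapsto x\circ\psi_r$ is a homotopy from an $H$-map $X\to X$
to the constant map with value $x_0$. This contradicts
Corollary~\ref{classical}.
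\end{proof}

\end{document}
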